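\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pt}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title{A short proof of threshold scattering for the focusing energy-critical NLS on $\R^3\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
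\maketitle

\begin{abstract}
Luo proved that a solution of
\[
i\pt_t u+\Delta_{x,y}u=-|u|^2u\qquad\text{on }\R^3_x\times\T_y
\]
is global and scatters if its semivirial is positive and its energy lies below the threshold $m_c$. We give a short proof which needs no profile decomposition, no stability theory, no minimal blow-up solution and no atomic function spaces. As in the original proof, Dodson's theorem on $\R^4$ is taken as known. The main observation is that mass and energy bound $|u|^2u$ in $W^{1,1}$. As a consequence, a concentrating bubble would have no incoming radiation, and so it could not scatter. We also give an elementary proof of Luo's theorem on the $y$-dependence of the ground states on $\R^d\times\T$, for all $d\geq2$.
\end{abstract}

\section{Introduction and main results}

This paper concerns the focusing energy-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
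i\pt_t u+\Delta_{x,y}u=-|u|^{\frac4{d-1}}u,\qquad (x,y)\in\R^d\times\T,
\end{equation}
where $d\geq2$ and $\T=\R/2\pi\Z$. Our main interest is the cubic case $d=3$.

The large data theory of such equations follows a well-established route. Herr, Tataru and Tzvetkov \cite{HTT} set up the local theory in spaces of $U^p$ and $V^p$ type. Ionescu and Pausader \cite{IP} showed how to import a Euclidean theorem into the concentration compactness scheme of Kenig and Merle \cite{KM}, by decomposing a sequence of data into profiles and approximating the evolution of each. Hani and Pausader \cite{HP} obtained scattering in this way, and Zhao \cite{Zhao} treated the defocusing cubic equation on $\R^3\times\T$. Luo \cite{Luo} combined this machinery with Dodson's theorem on $\R^4$ \cite{Dodson} and found the scattering threshold for the focusing equation. We know of no other proof of his result.

For energy-subcritical powers there is a shorter route, through interaction Morawetz estimates in the $x$-variable. It is due to Tzvetkov and Visciglia \cite{TV2} in the defocusing case, and to Luo \cite{LuoHigh}, following Dodson and Murphy \cite{DM}, in the focusing case. It relies on the fact that an $H^1$ bound controls a subcritical solution on unit time intervals. For \eqref{nls} this is not automatic, because the solution might concentrate. We show that concentration can be excluded by a direct argument, which opens the shorter route in the critical case.

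\subsubsection*{Semivirial-vanishing geometry}
Put $p=2+\frac4{d-1}$. The mass, the energy and the semivirial of $f\in H^1(\R^d\times\T)$ are
\[
M(f)=\|f\|_2^2,\qquad E(f)=\frac12\|\nabla_{x,y}f\|_2^2-\frac1p\|f\|_p^p,\qquad Q(f)=\|\nabla_xf\|_2^2-\frac d{d+1}\|f\|_p^p.
\]
Following \cite{LuoInter,Luo}, for $c>0$ we set
\[
V(c)=\{f\in H^1(\R^d\times\T):M(f)=c,\ Q(f)=0\},\qquad m_c=\inf_{V(c)}E.
\]
Let $\widehat m_c$ be the same infimum for functions on $\R^d$. Thus $n_c:=2\pi\widehat m_{c/2\pi}$ is the infimum of $E$ over the elements of $V(c)$ that do not depend on $y$.

\subsubsection*{Main results}
The two theorems below are Theorems 1.1 and 1.2 of \cite{Luo}; our contribution is their proofs. The first describes the threshold.

\begin{theorem}[$y$-dependence of the ground states]\label{thm:y}
For each $d\geq2$ there is $c_*\in(0,\infty)$ such that $m_c<2\pi\widehat m_{c/2\pi}$ for $c<c_*$ and $m_c=2\pi\widehat m_{c/2\pi}$ for $c\geq c_*$. For $c>c_*$, every minimizer of $m_c$ is independent of $y$.
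\end{theorem}

The second is the main theorem. By a solution we mean a function in $C(I;H^1)$ which satisfies Duhamel's formula. Remark \ref{rem:class} shows that this agrees with the solution class of \cite{Luo}.

\begin{theorem}[Scattering below threshold]\label{thm:main}
Let $d=3$, and let $u$ be the maximal solution of \eqref{nls} with $u(0)=u_0\in H^1(\R^3\times\T)$. If
\[
E(u_0)<m_{M(u_0)}\qquad\text{and}\qquad Q(u_0)>0,
\]
then $u$ is global, and there are $\phi^\pm\in H^1(\R^3\times\T)$ with
$\|u(t)-e^{it\Delta_{x,y}}\phi^\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

Apart from textbook facts, the proof uses three outside results: the endpoint Strichartz estimate on $\R^3$, the sharp Sobolev inequality on $\R^4$, and Dodson's theorem, which is also the Euclidean input of \cite{Luo}. It uses no lemma of \cite{Luo}. Its starting point is the inequality
\[
\big\||f|^2f\big\|_{W^{1,1}}\lesssim\|f\|_4^2\|f\|_{H^1},
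\]
which we exploit in three ways.
\begin{itemize}
\item[(i)] It gives the critical embedding $H^1\subset L^3_xL^\infty_y$. The whole local theory then follows from H\"older's inequality and the Strichartz estimate in $x$.
\item[(ii)] Combined with the decay $|t|^{-3/2}$, it shows that the distant past contributes little to Duhamel's formula, at every frequency and without any space-time bound on $u$. If $u$ concentrated, rescaling at its highest active frequency would produce a nonzero subthreshold solution on $\R^4$ with no incoming radiation. This contradicts Dodson's theorem, so $u$ is global and does not concentrate.
\item[(iii)] The same estimate is superlinear in a Besov norm of $u$. An interaction Morawetz estimate makes this norm small on average, and superlinearity then keeps it small forever. This gives scattering.
\end{itemize}

Several ingredients are borrowed. The mixed Strichartz estimates are those of \cite{TV1}; Luo \cite{LuoCrit} has used them, together with atomic spaces, for small critical data. Uniqueness is proved as in \cite[Section 16]{CKSTT}; see also \cite{CHS} for weak solutions. Separating the recent from the distant past goes back to Tao \cite{Tao1,Tao2}, and the absence of incoming radiation is the analogue of the reduced Duhamel formula for minimal solutions \cite{KV}. Rescaling at an extremal point is the blow-up method of Gidas and Spruck \cite{GS}. Kwak \cite{Kwak} has also done without the classical stability theory, on $\T^d$ and within concentration compactness. Our Morawetz estimate is a variant of those in \cite{DM,LuoHigh}, and the scalings in Section \ref{sec:y} come from \cite{TTV,LuoInter,Luo}.

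Our argument is qualitative: it gives no space-time bound in terms of mass and energy alone. It also needs integrable decay in $x$, so it does not reach the case $d=2$, for which Su and Zhao \cite{SZ} have recently proved the Euclidean theorem. We do not revisit the blow-up result of \cite{Luo}, whose virial proof is already short.

\subsubsection*{Outline of the paper}
Section \ref{sec:y} contains one variational lemma and the proof of Theorem \ref{thm:y}. Section \ref{sec:scat} contains the proof of Theorem \ref{thm:main}. It uses that lemma and nothing else from Section \ref{sec:y}.

\subsection{Notation and definitions}
We write $z=(x,y)$, $\nabla=\nabla_{x,y}$, $\Delta=\Delta_{x,y}$ and $H^1=H^1(\R^d\times\T)$. The notation $A\lesssim B$ means $A\leq CB$. We shall use the functional
\begin{equation}\label{G}
G(f)=E(f)-\frac{d-1}{2d}Q(f)=\frac1{2d}\|\nabla_xf\|_2^2+\frac12\|\pt_yf\|_2^2
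\end{equation}
and the mass-preserving scaling $f^s(x,y)=s^{d/2}f(sx,y)$. With $\gamma=\frac{2d}{d-1}>2$,
\begin{equation}\label{scaling}
s\frac{d}{ds}E(f^s)=Q(f^s)=s^2\|\nabla_xf\|_2^2-\frac d{d+1}s^\gamma\|f\|_p^p.
\end{equation}
So for $f\neq0$, the function $E(f^s)$ increases up to the unique $s$ with $Q(f^s)=0$ and decreases afterwards. The same formulas define $E$, $Q$, $G$ and $f^s$ on $\dot H^1(\R^{d+1})=\{f\in L^p:\nabla f\in L^2\}$.

For $\phi\in C_c^\infty(\R^{d+1})$ and large $N$, we regard $\phi_N(z)=N^{(d-1)/2}\phi(Nz)$ as a function on $\R^d\times\T$. Its mass is $O(N^{-2})$, while $\|\nabla_x\phi_N\|_2$, $\|\pt_y\phi_N\|_2$ and $\|\phi_N\|_p$ equal the corresponding norms of $\phi$.

\section{\texorpdfstring{$y$}{y}-dependence of the ground states}\label{sec:y}

\subsection{The threshold as an inequality}

\begin{lemma}[Upper bound for $m_c$]\label{lem:var}
Let $f\in H^1$ with $0<M(f)\leq c$. Then
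\[
m_c\leq\frac{\sigma^{d-1}}{2d}\|\nabla_xf\|_2^2+\frac12\|\pt_yf\|_2^2,\qquad\text{where}\quad\sigma=\frac{(d+1)\|\nabla_xf\|_2^2}{d\|f\|_p^p}.
\]
\end{lemma}

\begin{proof}
If $s^2=\sigma^{d-1}$, then $Q(f^s)=0$ and the right side equals $G(f^s)=E(f^s)$. This proves the claim when $M(f)=c$. In general, fix $h=h(x)\in H^1$ of mass one, and choose $\alpha_s\in[0,2\sqrt c\,]$ with $M(f+\alpha_sh^s)=c$. Apply the first case to $f+\alpha_sh^s$ and let $s\to0$, noting that $\|\nabla h^s\|_2+\|h^s\|_p\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:y}}

\subsubsection*{Step 1: Reduction to large mass}
The map $f\mapsto c^{(d-1)/2}f(cx,y)$ is a bijection from $V(c)$ to $V(1)$. By \eqref{G} it gives
\begin{equation}\label{cmc}
cm_c=\inf_{h\in V(1)}\Big(\frac1{2d}\|\nabla_xh\|_2^2+\frac{c^2}2\|\pt_yh\|_2^2\Big)\leq n_1=cn_c.
\end{equation}
Here $n_1>0$, because the Gagliardo--Nirenberg inequality on $\R^d$ gives $\|\nabla_xh\|_2^2\lesssim\|\nabla_xh\|_2^\gamma$ for $y$-independent $h\in V(1)$. By \eqref{cmc}, $cm_c$ is a nondecreasing concave function of $c^2$, and hence continuous. Lemma \ref{lem:var}, applied to $\phi_N$ for a fixed $\phi\neq0$, shows that $m_c$ is bounded. Thus $cm_c\to0$ as $c\to0$.

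It now suffices to prove that $m_c=n_c$ for large $c$. Indeed, the set $\{c:cm_c=n_1\}$ then has the form $[c_*,\infty)$ with $c_*>0$. Moreover, if $c>c_*$, a minimizer with $\pt_yf\neq0$ would give $c_*m_{c_*}<cm_c$ by \eqref{cmc}, which is false.

\subsubsection*{Step 2: Averaging in $y$ lowers the energy of small functions}
For $f\in H^1$ let $g$ be its mean in $y$, and let $w=f-g$. By Taylor's formula,
\[
|f|^p\leq|g|^p+p|g|^{p-2}\re(\bar gw)+C(|g|+|w|)^{p-2}|w|^2,
\]
and the middle term has mean zero in $y$. The Sobolev and Poincar\'e inequalities give $\|w\|_p\lesssim\|\nabla w\|_2$. Hence $\|f\|_p^p\leq\|g\|_p^p+C\|f\|_p^{p-2}\|\nabla w\|_2^2$. Since $\|\nabla f\|_2^2=\|\nabla g\|_2^2+\|\nabla w\|_2^2$, there is $\vare=\vare(d)>0$ such that
\begin{equation}\label{avg}
E(g)\leq E(f)\qquad\text{whenever }\|f\|_p^p\leq\vare.
\end{equation}

\subsubsection*{Step 3: Conclusion}
Let $f\in V(c)$ satisfy $E(f)\leq n_c=n_1/c$, and let $g$ be its mean. Define $s_0$ by $\|f^{s_0}\|_p^p=\vare$. Since $\|f\|_p^p\lesssim G(f)\leq n_1/c$, we have $s_0^\gamma\gtrsim c$. Using \eqref{avg} and $Q(f)=0$, we get
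\[
E(g^{s_0})\leq E(f^{s_0})\leq n_c+\vare\Big(\frac12s_0^{2-\gamma}-\frac1p\Big)<0
\]
once $c$ is large in terms of $d$. So $g\neq0$, and $Q(g^s)=0$ for some $s<s_0$. As $M(g)\leq c$, \eqref{avg} and \eqref{scaling} yield
\[
n_c\leq n_{M(g)}\leq E(g^s)\leq E(f^s)\leq E(f).
\]
Hence $m_c=n_c$.\qed

\section{Scattering below threshold}\label{sec:scat}

From now on $d=3$, so that $p=4$ and $E=G+\frac13Q$. We write $F(f)=|f|^2f$.

\subsection{The Euclidean theorem and the variational estimates}

Let $W(z)=(1+|z|^2/8)^{-1}$ on $\R^4$. It satisfies $\|\nabla W\|_2^2=\|W\|_4^4=4E(W)$, and $Q(W)=0$ because it is radial. By the sharp Sobolev inequality \cite{Talenti}, $W$ maximizes $\|v\|_4/\|\nabla v\|_2$ on $\dot H^1(\R^4)$.

\begin{theorem}[Scattering on $\R^4$, \cite{Dodson}]\label{thm:dodson}
Let $v_0\in\dot H^1(\R^4)$ satisfy $E(v_0)<E(W)$ and $\|\nabla v_0\|_2<\|\nabla W\|_2$. Then $i\pt_t\tilde v+\Delta\tilde v=-F(\tilde v)$ has a solution $\tilde v\in C(\R;\dot H^1(\R^4))$ with $\tilde v(0)=v_0$. Its energy is constant, and $e^{-it\Delta}\tilde v(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
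\end{theorem}

Fix $c>0$ and $E_0\in(0,m_c)$, and put $\theta=(E_0/m_c)^{1/2}<1$.

\begin{lemma}[Coercivity]\label{lem:coer}
Every $f\in H^1$ satisfies
\begin{equation}\label{coer}
\frac34\|f\|_4^4\leq\theta\max\Big\{\frac{M(f)}c,\frac{G(f)}{E_0}\Big\}\|\nabla_xf\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume that the maximum equals $1$. Lemma \ref{lem:var} then gives $m_c\leq\max\{1,\sigma^2\}E_0$. Hence $\sigma\geq1/\theta$, which is \eqref{coer}.
\end{proof}

\begin{lemma}[Bubbles lie below $W$]\label{lem:bubble}
Let $f_n\in H^1$ satisfy $M(f_n)=c$ and $G(f_n)\leq E(f_n)=E_0$, and let $N_n\to\infty$. Suppose that the functions $v_n(z)=N_n^{-1}f_n(z/N_n)$, viewed as periodic functions on $\R^4$, converge weakly in $H^1_{\rm loc}(\R^4)$ to some $v\neq0$. Then $v\in\dot H^1(\R^4)$ and
\[
0<E(v)<E(W),\qquad\|\nabla v\|_2<\|\nabla W\|_2.
\]
\end{lemma}

\begin{proof}
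By lower semicontinuity, $v\in\dot H^1(\R^4)$ and $G(v)\leq E_0$. Apply \eqref{coer} to $\phi_N$ and let $N\to\infty$. This gives
\[
\tfrac34\|\phi\|_4^4\leq\theta E_0^{-1}G(\phi)\|\nabla_x\phi\|_2^2
\]
for $\phi\in C_c^\infty(\R^4)$, and by density for $\phi\in\dot H^1(\R^4)$. The choice $\phi=W$ gives $E_0\leq\theta G(W)<E(W)$. The choice $\phi=v$ gives $Q(v)\geq0$, and so $E(v)\geq G(v)>0$.

Next we show that $E(v)\leq E_0$. Take $\phi\in C_c^\infty(\R^4)$ so close to $v$ that $G(v-\phi)<G(v)$, and put $r_n=f_n-\phi_{N_n}$. After rescaling, $E(r_n)-E(f_n)$ is an integral over the support of $\phi$, whose integrand is affine in $\nabla v_n$ and at most cubic in $v_n$. Since $v_n\to v$ in $L^3_{\rm loc}$ by Rellich's theorem,
\[
E(r_n)-E(f_n)\to E(v-\phi)-E(v),\qquad\text{and likewise}\qquad G(r_n)-G(f_n)\to G(v-\phi)-G(v)<0.
\]
Also $M(r_n)\to c$. For large $n$, \eqref{coer} therefore gives $Q(r_n)\geq0$, and hence $E(r_n)\geq0$. Thus $E(v)\leq E_0+E(v-\phi)$, and we let $\phi\to v$.

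Finally, suppose that $\|\nabla v\|_2\geq\|\nabla W\|_2$. Since $\|\pt_yv\|_2^2\leq2E_0<\|\nabla W\|_2^2$, there is $s\in(0,1]$ with $\|\nabla v^s\|_2=\|\nabla W\|_2$. The sharp Sobolev inequality gives $E(v^s)\geq E(W)$. But $Q(v)\geq0$ and \eqref{scaling} give $E(v^s)\leq E(v)<E(W)$, a contradiction.
\end{proof}

\subsection{Function spaces and local theory}

We work on $\R^3\times\Y$, where $\Y$ is $\T$ or $\R$. Accordingly, $\cH$ denotes $H^1$ or $\dot H^1(\R^4)$. By the Cauchy--Schwarz inequality and the embedding $W^{1,1}(\T)\subset L^\infty(\T)$,
\begin{equation}\label{key}
\|f\|_{L^3_xL^\infty_y}^3=\|F(f)\|_{L^1_xL^\infty_y}\lesssim\|F(f)\|_{W^{1,1}}\lesssim\|f\|_4^2\|f\|_{H^1}.
\end{equation}
On $\R^4$ the same holds with homogeneous norms. Thus $\cH\subset L^3_xL^\infty_y$ in both cases. Minkowski's inequality and the Sobolev inequality in $x$ also give $\cH\subset L^6_xL^2_y$. We shall combine these embeddings with H\"older's inequality
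\begin{equation}\label{holder}
\|g^2w\|_{L^{6/5}_xL^2_y}\leq\|g\|_{L^3_xL^\infty_y}^2\|w\|_{L^6_xL^2_y}.
\end{equation}

For an interval $J\ni t_0$, let $S=S(J)=L^\infty_tL^2_{x,y}\cap L^2_tL^6_xL^2_y$. Then
\begin{equation}\label{strich}
\|e^{it\Delta}f\|_S\lesssim\|f\|_2,\qquad
\Big\|\int_{t_0}^te^{i(t-r)\Delta}(H_1+H_2)(r)\,dr\Big\|_S\lesssim\|H_1\|_{L^1_tL^2_{x,y}}+\|H_2\|_{L^2_tL^{6/5}_xL^2_y}.
\end{equation}
To see this, take the Fourier transform in $y$, apply the endpoint Strichartz estimate on $\R^3$ \cite{KT} at each frequency, and use Minkowski's inequality and Plancherel's theorem, as in \cite{TV1}.

\begin{definition}
A function $u$ is \emph{$\delta$-tame} on $J$ if $|u|\leq\Lambda+g$, where $\Lambda\geq0$ is a constant with $\Lambda^2|J|\leq\delta^2$ and $\sup_{t\in J}\|g(t)\|_{L^3_xL^\infty_y}\leq\delta$. The interval may be unbounded if $\Lambda=0$.
\end{definition}

For every $\delta>0$, a function $u\in C(J;\cH)$ is $\delta$-tame near each time $t_0$: take $g=|u-\phi|$, with $\phi$ bounded and close to $u(t_0)$ in $\cH$. If $u$ and $\tilde u$ are $\delta$-tame on $J$, then \eqref{holder} and \eqref{strich} give
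\begin{equation}\label{tame}
\Big\|\int_{t_0}^te^{i(t-r)\Delta}H(r)\,dr\Big\|_S\lesssim\delta^2\|w\|_S\qquad\text{whenever }|H|\lesssim(|u|^2+|\tilde u|^2)|w|.
\end{equation}

\begin{lemma}[Local theory]\label{lem:local}
There is an absolute constant $\delta_0>0$ with the following properties.
\begin{itemize}
\item[(i)] Let $u,\tilde u\in L^\infty_{\rm loc}(J;\cH)$ be $\delta_0$-tame on $J$ and satisfy Duhamel's formula for $i\pt_tu+\Delta u=-F(u)$ from the time $t_0$. If $u(t_0)-\tilde u(t_0)\in L^2$, then $\|u-\tilde u\|_{S(J)}\lesssim\|u(t_0)-\tilde u(t_0)\|_2$.
\item[(ii)] Let $u$ be a solution on $\R^3\times\T$ which is $\delta_0$-tame on $J=[t_0,T)$, where $T\leq\infty$. Then $u,\nabla u\in S(J)$, and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\uparrow T$.
\item[(iii)] Each $u_0\in H^1$ generates a unique maximal solution $u\in C((T_-,T_+);H^1)$, and its mass and energy are conserved. If $T_+<\infty$, then $u(t)$ has no limit in $H^1$ as $t\uparrow T_+$.
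\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $J$ is compact. By \eqref{holder}, $F(u)$ and $F(\tilde u)$ belong to $L^\infty_tL^{6/5}_xL^2_y$, so $w=u-\tilde u$ belongs to $S$ by \eqref{strich}. Now \eqref{tame} gives $\|w\|_S\lesssim\|w(t_0)\|_2+\delta_0^2\|w\|_S$, and we absorb the last term.

(ii) Apply (i) with $\tilde u=0$, and with $\tilde u$ a spatial translate of $u$. Taking difference quotients, we get $u,\nabla u\in S(J)$. Therefore $F(u)$ and $\nabla F(u)$ belong to $L^1_tL^2_{x,y}+L^2_tL^{6/5}_xL^2_y$ on $J$. By \eqref{strich}, $e^{-it\Delta}u(t)$ is Cauchy in $H^1$.

(iii) We use Kato's method \cite{Kato}. Given $\delta>0$, choose a neighborhood $J$ of $0$ on which $e^{it\Delta}u_0$ is $\delta$-tame. The functions $u=e^{it\Delta}u_0+w$ with $\|w\|_S+\|\nabla w\|_S\leq\delta$ are $C\delta$-tame, and they form a complete metric space for the norm of $S$. If $\delta(1+\|u_0\|_{H^1})$ is small, \eqref{tame} shows that the Duhamel map is a contraction of this space. The fixed point is continuous in $H^1$ by \eqref{strich}. Uniqueness follows from (i), and the last assertion follows by restarting at $T_+$.

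On compact intervals, (ii) and \eqref{holder} give $u,\nabla u\in L^2_tL^6_xL^2_y$ and $F(u),\nabla F(u)\in L^2_tL^{6/5}_xL^2_y$. In particular $F(u)\in L^2_{t,x,y}$, by the Sobolev inequality in $x$. These bounds allow one to perform the usual computations on a mollification of $u$ and to pass to the limit; compare \cite{Ozawa}. This proves the conservation of mass and energy, and it also justifies the local conservation laws \eqref{laws} below.
\end{proof}

\begin{remark}\label{rem:class}
The solutions of \cite{Luo} are continuous in $H^1$ and belong locally in time to the atomic space $X^1$. Every datum has a local solution of this kind \cite{HTT}, and by Lemma \ref{lem:local} it coincides with ours. So the two notions of maximal solution agree. This fact is needed only to compare the statements.
\end{remark}

From now on, $u$ is the solution in Theorem \ref{thm:main}, $c=M(u_0)$ and $E_0=E(u_0)\in(0,m_c)$. By the definition of $m_c$, the continuous function $Q(u(t))$ cannot vanish. Hence
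\begin{equation}\label{trap}
Q(u(t))>0,\qquad G(u(t))<E_0,\qquad\|u(t)\|_{H^1}^2\leq c+6E_0
\end{equation}
throughout the lifespan. Implicit constants may now depend on $c$ and $E_0$. Since $\bar u(-t)$ satisfies the same hypotheses, we consider only $t\geq0$.

\subsection{A dispersive estimate for the nonlinearity}

Fix a radial $\Phi\in C_c^\infty(\R^4;[0,1])$ with $\Phi=1$ on $\{|\zeta|\leq1\}$ and $\Phi=0$ on $\{|\zeta|\geq2\}$. For $N\in\{1,2,4,\dots\}$, let $P_{\leq N}$ be the Fourier multiplier on $\R^3\times\T$ with symbol $\Phi(\zeta/N)$. Put $P_{>N}=1-P_{\leq N}$, $P_1=P_{\leq1}$, and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$. Define
\[
b_N(f)=N^{-1}\|P_Nf\|_\infty,\qquad b(f)=\sup_Nb_N(f).
\]
Bernstein's inequality gives $b_N(f)\lesssim\|P_Nf\|_{H^1}$.

We need the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO},
\begin{equation}\label{gmo}
\|f\|_4^2\lesssim b(f)\|f\|_{H^1}.
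\end{equation}
The standard level set proof works on $\R^3\times\T$. If $b(f)=1$, then $\|P_{\leq N}f\|_\infty\leq2N$, so the set $\{|f|>4N\}$ has measure at most $N^{-2}\|P_{>N}f\|_2^2$. Hence $\|f\|_4^4\lesssim\|f\|_2^2+\sum_NN^2\|P_{>N}f\|_2^2\lesssim\|f\|_{H^1}^2$.

Applying \eqref{key} and \eqref{gmo} to $P_{>N}f$, we see that if $\|f\|_{H^1}\lesssim1$, then
\begin{equation}\label{split}
|f|\leq CN+|P_{>N}f|,\qquad\|P_{>N}f\|_{L^3_xL^\infty_y}^3\lesssim\sup_{K>N}b_K(f).
\end{equation}

The next lemma drives the rest of the proof. The exact exponents do not matter, only that $\frac65>1$ and $\frac{11}{10}>1$.

\begin{lemma}[Dispersive estimate]\label{lem:disp}
Let $\kappa_N(t)=N^2(1+N^2|t|)^{-6/5}$. If $\|f\|_{H^1}\lesssim1$, then
\[
b_N\big(e^{it\Delta}F(f)\big)\lesssim\kappa_N(t)\,b(f)^{11/10}.
\]
Moreover, $b(e^{it\Delta}f)\to0$ as $t\to\infty$ for every $f\in H^1$.
\end{lemma}

\begin{proof}
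Let $\mu\in C_c^\infty(\R^4)$ and $D=-i\nabla$. Expand $\mu(D/N)e^{it\Delta}H$ in a Fourier series in $y$. There are $O(N)$ modes, and each is $O(|t|^{-3/2}\|H\|_1)$ by the dispersive estimate on $\R^3$. So
\[
\|\mu(D/N)e^{it\Delta}H\|_\infty\lesssim N|t|^{-3/2}\|H\|_1.
\]
For $N\geq2$ the symbol of $P_N$ is supported in an annulus, so $P_N=N^{-1}\sum_{l=1}^4\mu_l(D/N)\pt_l$ with fixed $\mu_l\in C_c^\infty(\R^4)$. Therefore, for all $N\geq1$,
\begin{equation}\label{disp}
\|P_Ne^{it\Delta}H\|_\infty\lesssim|t|^{-3/2}\|H\|_{W^{1,1}}.
\end{equation}
The last assertion of the lemma follows by density. Next, \eqref{disp}, \eqref{key} and \eqref{gmo} give
\[
b_N\big(e^{it\Delta}F(f)\big)\lesssim N^2(N^2|t|)^{-3/2}b(f).
\]
On the other hand, Bernstein's inequality and \eqref{gmo} give
\[
b_N\big(e^{it\Delta}F(f)\big)\lesssim N\|P_NF(f)\|_2\lesssim N^2\|F(f)\|_{4/3}\lesssim N^2b(f)^{3/2}.
\]
If $N^2|t|\leq1$, use the second bound and $b(f)\lesssim1$. Otherwise take the geometric mean of the two bounds with weights $\frac45$ and $\frac15$.
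\end{proof}

The function $\beta(t)=b(u(t))$ is bounded and continuous. Duhamel's formula and Lemma \ref{lem:disp} give, for $0\leq s\leq t<T_+$,
\begin{equation}\label{duh}
b_N\big(e^{i(t-s)\Delta}u(s)\big)\leq b_N(e^{it\Delta}u_0)+C_0\int_0^s\kappa_N(t-r)\beta(r)^{11/10}\,dr.
\end{equation}
Note that $\int_\tau^\infty\kappa_N=5(1+N^2\tau)^{-1/5}$ for $\tau\geq0$.

\subsection{Exclusion of concentration}

\begin{proposition}[No concentration]\label{prop:conc}
We have $\sup_{0\leq t<T_+}b_N(u(t))\to0$ as $N\to\infty$. Moreover, $T_+=\infty$.
\end{proposition}

\begin{proof}
The first claim implies the second. Indeed, by \eqref{split} it makes $u$ $\delta_0$-tame on all subintervals of $[0,T_+)$ of some fixed length, so parts (ii) and (iii) of Lemma \ref{lem:local} exclude $T_+<\infty$.

Suppose that the first claim fails. Then, for every sufficiently small $\eta>0$, there are arbitrarily large $N$ with $\sup_tb_N(u(t))>\eta$. The value of $\eta$ is fixed in Step 2.

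\subsubsection*{Step 1: Rescaling at the highest active frequency}
Since $u$ is continuous in $H^1$, we have $b_N(u(t))\to0$ as $N\to\infty$, uniformly on compact subsets of $[0,T_+)$. Take $T_n\uparrow T_+$. For large $n$, let $N_n$ be the largest $N$ such that $b_N(u(t))\geq\eta$ for some $t\in[0,T_n]$, and let $t_n$ be such a time. Then $N_n\to\infty$, and hence $t_n\to T_+$. By construction,
\begin{equation}\label{top}
b_N(u(t))\leq\eta\qquad\text{for all }N>N_n\text{ and }0\leq t\leq t_n.
\end{equation}
Choose $z_n$ with $|P_{N_n}u(t_n,z_n)|\geq\eta N_n/2$, and put
\[
v_n(t,z)=N_n^{-1}u(t_n+N_n^{-2}t,\,z_n+N_n^{-1}z),\qquad -N_n^2t_n\leq t\leq0,\quad z\in\R^4.
\]
These functions solve the cubic equation on $\R^4$, on time intervals which exhaust $(-\infty,0]$. They are $2\pi N_n$-periodic in $y$, and by \eqref{trap} the norms $\|\nabla v_n(t)\|_2$ and $\|v_n(t)\|_4$ over one period are uniformly bounded. So $\pt_tv_n$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$.

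By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $C([-T,0];L^3_{\rm loc})$, for every $T$, to some $v\in L^\infty((-\infty,0];\dot H^1(\R^4))$. For each $t$ the convergence also holds weakly in $H^1_{\rm loc}$. The $L^4$ norms of $v_n(t)$ on unit cubes are uniformly bounded, so the integrals of $v_n(t)$ and $F(v_n(t))$ against Schwartz functions converge too. In particular, $v$ satisfies Duhamel's formula on $\R^4$.

For $K\in2^\Z$, let $\dot P_K$ be the multiplier on $\R^4$ with symbol $\Phi(\zeta/K)-\Phi(2\zeta/K)$. It has a Schwartz kernel, and for large $n$ it corresponds to $P_{KN_n}$ under the rescaling. Thus $|\dot P_1v(0,0)|\geq\eta/2$, and so $v(0)\neq0$.

\subsubsection*{Step 2: The limit scatters backward in time}
By \eqref{trap} and Lemma \ref{lem:bubble}, we have $E(v(0))>0$, and Theorem \ref{thm:dodson} applies to $v(0)$. Let $\tilde v$ be the solution it provides. We claim that $v=\tilde v$ on $(-\infty,0]$.

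The norm of $L^3_xL^\infty_y$ is invariant under the rescaling. So \eqref{split} and \eqref{top} give a constant $\Lambda$ such that $\|(|v_n(t)|-\Lambda)_+\|_{L^3_xL^\infty_y}^3\lesssim\eta$ for all $n$ and $t$. By Fatou's lemma, $v$ obeys the same bound. Fix $\eta$ so small that this makes $v$ $\delta_0$-tame on all short intervals. Since $\tilde v$ is continuous in $\dot H^1$, it is $\delta_0$-tame near every time. By Lemma \ref{lem:local}(i), the set of times at which $v=\tilde v$ is open in $(-\infty,0]$. It is also closed and contains $0$, which proves the claim.

Consequently $v$ has constant energy, and $e^{iT\Delta}v(-T)$ converges in $\dot H^1$ to some $v_-$ as $T\to\infty$.

\subsubsection*{Step 3: The limit has no incoming radiation}
Fix $K\in2^\Z$ and $T>0$. Apply \eqref{duh} with $N=KN_n$, $t=t_n$ and $s=t_n-N_n^{-2}T$. After rescaling, this gives
\[
K^{-1}\|\dot P_Ke^{iT\Delta}v_n(-T)\|_\infty\lesssim\|P_{KN_n}u_0\|_{H^1}+(K^2T)^{-1/5}.
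\]
The first term on the right tends to zero as $n\to\infty$. Since $\dot P_Ke^{iT\Delta}$ has a Schwartz kernel, we obtain
\[
K^{-1}\|\dot P_Ke^{iT\Delta}v(-T)\|_\infty\lesssim(K^2T)^{-1/5}.
\]
Letting $T\to\infty$, we find that $\dot P_Kv_-=0$ for every $K$, so $v_-=0$. Hence $\|\nabla v(-T)\|_2\to0$, and the energy of $v$ is zero. This contradicts $E(v(0))>0$.
\end{proof}

\subsection{The interaction Morawetz estimate}

\begin{proposition}[Decay on average]\label{prop:mor}
We have $\frac1T\int_0^T\beta(t)\,dt\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
For $k,l\in\{1,2,3\}$, define the following functions of $(t,x)$:
\[
\rho=\int_\T|u|^2\,dy,\quad q=\int_\T|u|^4\,dy,\quad j_k=\im\int_\T\bar u\,\pt_ku\,dy,\quad\Sigma_{kl}=\re\int_\T\pt_k\bar u\,\pt_lu\,dy.
\]
All of them are bounded in absolute value by $\nu=\int_\T(|u|^2+|\nabla u|^2+|u|^4)\,dy$, and $\int\nu\,dx\lesssim1$. With summation over repeated indices, the local conservation laws read
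\begin{equation}\label{laws}
\pt_t\rho=-2\pt_lj_l,\qquad\pt_tj_k=-2\pt_l\Sigma_{kl}+\tfrac12\pt_k\Delta_x\rho+\tfrac12\pt_kq.
\end{equation}

Fix a smooth radial $\chi:\R^3\to[0,1]$ with $\chi=1$ on $\{|x|\leq1\}$ and $\chi=0$ on $\{|x|\geq2\}$. For $R\geq1$ put $\chi_R(x)=\chi(x/R)$ and $a(x)=x\chi_R(x)^2$. Below, a prime denotes evaluation at $x'$ or $z'=(x',y')$, and the weights $a$ and $\chi_R$ are evaluated at $x-x'$. Let
\[
\mathcal M_R(t)=\iint a_kj_k\rho'\,dx\,dx',\qquad\mathcal E_R(t)=\iint_{R\leq|x-x'|\leq2R}\nu\nu'\,dx\,dx'.
\]
Then $|\mathcal M_R|\lesssim R$, and \eqref{laws} gives
\[
\frac12\frac{d\mathcal M_R}{dt}=\iint\Big(\pt_la_k\,(\Sigma_{kl}\rho'-j_kj_l')-\frac14(\diver a)\,q\rho'-\frac14(\Delta_x\diver a)\,\rho\rho'\Big)\,dx\,dx'.
\]
The functions $\pt_la_k-\chi_R^2\delta_{kl}$, $\diver a-3\chi_R^4$ and $\Delta_x\diver a$ are uniformly bounded and supported in $\{R\leq|x|\leq2R\}$. Hence
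\begin{equation}\label{mor}
\frac12\frac{d\mathcal M_R}{dt}=\iint\Big(\chi_R^2(\Sigma_{kk}\rho'-j\cdot j')-\frac34\chi_R^4\,q\rho'\Big)\,dx\,dx'+O(\mathcal E_R).
\end{equation}

Put $\omega=\im(\bar u\nabla_xu)/|u|$, with $\omega=0$ where $u=0$. Almost everywhere,
\[
|\nabla_xu|^2=\big|\nabla_x|u|\big|^2+|\omega|^2,\qquad 2|u||u'|\,\omega\cdot\omega'\leq|u'|^2|\omega|^2+|u|^2|\omega'|^2.
\]
Since $\chi_R$ is even, it follows that
\[
\iint\chi_R^2(\Sigma_{kk}\rho'-j\cdot j')\,dx\,dx'\geq\iint\chi_R^2\big|\nabla_x|u|\big|^2\rho'\,dz\,dx'.
\]
Let $f_{x'}(z)=\chi_R(x-x')|u(t,z)|$. Moving $\chi_R$ inside the gradient costs another $O(\mathcal E_R)$, so \eqref{mor} yields
\[
\frac12\frac{d\mathcal M_R}{dt}\geq\int Q(f_{x'})\rho'\,dx'-C\mathcal E_R.
\]
By \eqref{trap}, $M(f_{x'})\leq c$ and $G(f_{x'})\leq E_0+O(R^{-1})$. Since $\theta<1$, Lemma \ref{lem:coer} provides $R_0\geq1$ such that $Q(f_{x'})\gtrsim\|f_{x'}\|_4^4$ for all $R\geq R_0$, $x'$ and $t$. For these $R$,
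\[
\mathcal I(t):=\iint_{|x-x'|\leq1}q\rho'\,dx\,dx'\leq C_1\frac{d\mathcal M_R}{dt}+C_2\mathcal E_R,
\]
with constants independent of $R$.

Sum this over $R=R_0,2R_0,\dots,2^{L-1}R_0$. The annuli are essentially disjoint, so $\sum_R\mathcal E_R\lesssim1$. Integrating in time, we get $L\int_0^T\mathcal I\,dt\lesssim2^LR_0+T$. Letting $T\to\infty$ and then $L\to\infty$ shows that $\frac1T\int_0^T\mathcal I\,dt\to0$.

If $B\subset\R^3$ is a ball of diameter one, H\"older's inequality gives $\mathcal I\geq\int_Bq\int_B\rho\gtrsim(\int_B\rho)^3$. The kernel of $P_N$ decays rapidly in $x$, so $b_N(u(t))\leq C_N\mathcal I(t)^{1/6}$. Hence $\frac1T\int_0^Tb_N(u(t))\,dt\to0$ for each $N$. Proposition \ref{prop:conc} handles all large $N$ at once, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We already know that $T_+=\infty$. Let $\eta>0$ be so small that $5C_0\eta^{11/10}\leq\eta/4$, where $C_0$ is the constant in \eqref{duh}. By Proposition \ref{prop:conc} there is $N_0$ such that $b_N(u(t))\leq\eta/2$ for all $N>N_0$ and $t\geq0$.

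Since $\beta$ is bounded and $\kappa_1$ is integrable, Proposition \ref{prop:mor} shows that the averages over $[0,T]$ of
\[
h(\tau)=\beta(\tau)+\int_0^\tau\kappa_1(\tau-r)\beta(r)^{11/10}\,dr
\]
tend to zero. Thus $\liminf_{\tau\to\infty}h(\tau)=0$. Using also the last assertion of Lemma \ref{lem:disp}, we can choose $\tau$ with
\[
\beta(\tau)<\eta,\qquad C_0N_0^2h(\tau)\leq\eta/4,\qquad\sup_{t\geq\tau}b(e^{it\Delta}u_0)\leq\eta/4.
\]

We claim that $\beta<\eta$ on $[\tau,\infty)$. If not, let $t>\tau$ be the first time at which $\beta(t)=\eta$. For $N\leq N_0$ and $r\leq\tau$ we have $\kappa_N(t-r)\leq N_0^2\kappa_1(\tau-r)$. Taking $s=t$ in \eqref{duh} and splitting the integral at $\tau$, we obtain
\[
b_N(u(t))\leq\frac\eta4+C_0N_0^2h(\tau)+5C_0\eta^{11/10}\leq\frac{3\eta}4\qquad\text{for }N\leq N_0.
\]
Hence $\beta(t)\leq3\eta/4$, a contradiction.

By \eqref{key} and \eqref{gmo}, it follows that $\|u(t)\|_{L^3_xL^\infty_y}^3\lesssim\eta$ for all $t\geq\tau$. If $\eta$ is small enough, $u$ is therefore $\delta_0$-tame on $[\tau,\infty)$ with $\Lambda=0$. By Lemma \ref{lem:local}(ii), $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. This completes the proof.\qed

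\begin{thebibliography}{99}

\bibitem{CHS} X. Chen, J. Holmer and S. Shen, Uniqueness of global weak solutions for the defocusing energy-critical NLS, arXiv:2611.14175.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.} 167 (2008), 767--865.

\bibitem{Dodson} B. Dodson, Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 139--180; arXiv:1409.1950.

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the non-radial focusing NLS, \emph{Math. Res. Lett.} 25 (2018), 1805--1825.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 1996--1997, Exp. IV, \'Ecole Polytechnique.

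\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{HP} Z. Hani and B. Pausader, On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\T^2$, \emph{Comm. Pure Appl. Math.} 67 (2014), 1466--1542.

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, Strichartz estimates for partially periodic solutions to Schr\"odinger equations in $4d$ and applications, \emph{J. Reine Angew. Math.} 690 (2014), 65--78.

\bibitem{IP} A. D. Ionescu and B. Pausader, Global well-posedness of the energy-critical defocusing NLS on $\R\times\T^3$, \emph{Comm. Math. Phys.} 312 (2012), 781--831.

\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

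\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006), 645--675.

\bibitem{KV} R. Killip and M. Visan, The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher, \emph{Amer. J. Math.} 132 (2010), 361--424.

\bibitem{Kwak} B. Kwak, Global well-posedness of the energy-critical nonlinear Schr\"odinger equations on $\T^d$, arXiv:2411.18163.

\bibitem{LuoInter} Y. Luo, Normalized ground states and threshold scattering for focusing NLS on $\R^d\times\T$ via semivirial-free geometry, arXiv:2205.04969.

\bibitem{Luo} Y. Luo, On long time behavior of the focusing energy-critical NLS on $\R^d\times\T$ via semivirial-vanishing geometry, arXiv:2206.07346.

\bibitem{LuoHigh} Y. Luo, Sharp scattering for focusing intercritical NLS on high-dimensional waveguide manifolds, arXiv:2212.10908.

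\bibitem{LuoCrit} Y. Luo, Critical scattering for the nonlinear Schr\"odinger equation on waveguide manifolds, arXiv:2506.00442.

\bibitem{Ozawa} T. Ozawa, Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 403--408.

\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.

\bibitem{Talenti} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

\bibitem{Tao1} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, \emph{Dyn. Partial Differ. Equ.} 1 (2004), 1--48.

\bibitem{Tao2} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, \emph{New York J. Math.} 11 (2005), 57--80.

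\bibitem{TTV} S. Terracini, N. Tzvetkov and N. Visciglia, The nonlinear Schr\"odinger equation ground states on product spaces, \emph{Anal. PDE} 7 (2014), 73--96.

\bibitem{TV1} N. Tzvetkov and N. Visciglia, Small data scattering for the nonlinear Schr\"odinger equation on product spaces, \emph{Comm. Partial Differential Equations} 37 (2012), 125--135.

\bibitem{TV2} N. Tzvetkov and N. Visciglia, Well-posedness and scattering for NLS on $\R^d\times\T$ in the energy space, \emph{Rev. Mat. Iberoam.} 32 (2016), 1163--1188.

\bibitem{Zhao} Z. Zhao, On scattering for the defocusing nonlinear Schr\"odinger equation on waveguide $\R^m\times\T$ (when $m=2,3$), \emph{J. Differential Equations} 275 (2021), 598--637.

\end{thebibliography}

\end{document}
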